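\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Types}{Types}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
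\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed ramification over varying fields]{Hilbert modular forms with prescribed ramification over varying fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weinstein gave an asymptotic formula for the number of Hilbert cusp forms of given weight and inertial type over a fixed totally real field $K$. We make this formula uniform in $K$. In each degree the error term is optimal up to an arbitrarily small power of the discriminant, and we save a power of the discriminant uniformly in the degree. We also prove that Weinstein's finite set of exceptional types is empty when $[K:\Q]\geq 9$. This fails in degree $7$.
\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

Let $K$ be a totally real field. A cuspidal Hilbert eigenform over $K$ has a weight at each real place and a Weil--Deligne representation at each finite place. Fix the weights, all at least $2$, and fix the action of inertia and the monodromy operator at every finite place. We ask how many eigenforms have these invariants, and in particular whether there are any. The central character imposes a necessary condition on the units of $K$, which we always assume.

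Weinstein \cite{W} found an asymptotic formula for this number. He deduced that, for each $K$, only finitely many choices of invariants fail to occur, up to twisting. His error term depends on $K$ in an unspecified way, and he examined the exceptions only over $\Q$, where they are numerous. Here we determine the dependence on $K$, and we show that in degree at least $9$ there are no exceptions.

Several later papers count automorphic representations of other groups with local constraints. Conley \cite{Conley} extends Weinstein's method to definite unitary groups, Shin \cite{Shin} proves Plancherel equidistribution of local components, and Kim, Shin and Templier \cite{KST} allow a supercuspidal component to vary. In all of these the ground field is fixed. When the field varies, Fr\k{a}czyk \cite{Fraczyk} proves limit multiplicity with a power saving for torsion-free congruence lattices in $\PGL(2,\R)$ and $\PGL(2,\C)$. Those estimates concern a whole lattice, whereas the error for a single type comes from torsion. Explicit bounds on the degree are known for certain spaces of forms of parallel weight two. Voight \cite{VoightCurves} lists the Shimura curves $X_0^{\mathfrak D}(\mathfrak N)$ of genus at most two, and Kirschmer and Voight \cite{KV} list the definite Eichler orders of class number at most two. Linowitz \cite{Linowitz}, confirming a conjecture of Long, Maclachlan and Reid \cite{LMR}, shows that arithmetic Fuchsian groups of genus zero arise only over fields of degree at most $7$. We use his theorem in odd degree.

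We first recall the notation of \cite{W}.

\subsection{Local Inertial Types}
Let $F$ be a finite extension of $\Q_p$ with residue field $\F_q$. To an infinite-dimensional irreducible admissible representation $\pi$ of $\GL(2,F)$, Henniart \cite{Henniart} attaches an irreducible representation $\tau(\pi)$ of $\GL(2,\OO_F)$, its \emph{type}. It records exactly the restriction to inertia and the monodromy operator of the Langlands parameter of $\pi$. We put $d(\tau)=q-1$ if $\tau$ is \emph{special}, that is, the type of a twist of the Steinberg representation. Otherwise we put $d(\tau)=\dim\tau$.

For $F=\R$ the types are the essentially discrete series representations $\mathcal D_{k,w}$ of weight $k\geq2$ and central character $t\mapsto t^{-w}$, where $w\equiv k \pmod 2$. We put $d(\mathcal D_{k,w})=k-1$.

\subsection{Global Inertial Types}
From now on $K$ is totally real of degree $n\geq2$, with discriminant $d_K$, root discriminant $\delta_K=d_K^{1/n}$ and class number $h$. Let $U=\OO_K^*$, let $U^+$ be the group of totally positive units, and write $[U^+:U^2]=2^r$. Then $r<n$, and the narrow class number is $h^+=2^rh$. Set
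\[
M=2^{1-n}|\zeta_K(-1)|=2\,\zeta_K(2)\,d_K^{3/2}(2\pi)^{-2n}.
\]

A \emph{global type} $\tau\in\Types(K)$ is a family $(\tau_v)$ of local types, almost all trivial, such that the product of their central characters is trivial on $U$. At the real places $\tau_v=\mathcal D_{k_v,w}$, with $w$ independent of $v$. Let $d(\tau)=\prod_v d(\tau_v)$, and let $\nu(\tau)$ be the number of finite $v$ with $\dim\tau_v>1$. Let $S(\tau)$ be the set of cuspidal automorphic representations of $\GL(2,\mathbf A_K)$ having type $\tau_v$ at every $v$. We write $\one$ for the type which is trivial at the finite places and $\mathcal D_{2,0}$ at the real places.

\subsection{Main Theorems}
Theorem 1.1 of \cite{W} says that $\#S(\tau)=Mh\,d(\tau)+O_K(2^{\nu(\tau)})$. Our first result removes the dependence of the constant on $K$.

\begin{Theorem}\label{uniform}
There is an absolute constant $C$ such that, for all $K$ and all $\tau\in\Types(K)$,
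\begin{align}
\bigl|\#S(\tau)-Mh\,d(\tau)\bigr|&\leq 2^{\nu(\tau)}\,h\,d_K^{1/2}\,(C\log\delta_K)^n,\label{first}\\
\bigl|\#S(\tau)-Mh\,d(\tau)\bigr|&\leq C\,d_K^{-1/5}\cdot Mh\,d(\tau).\label{second}
\end{align}
Conversely, fix $n$ and $\varepsilon>0$. For every $K$ of degree $n$ with $d_K$ large enough, and every $\nu\geq0$, there is a type with $\nu(\tau)=\nu$ for which the left side exceeds $2^\nu h\,d_K^{1/2-\varepsilon}$.
\end{Theorem}

\begin{Cor}\label{finite}
For each $N$ there are, up to twisting, only finitely many pairs $(K,\tau)$ with $\#S(\tau)\leq N$.
\end{Cor}

Our second result says where the exceptions stop.

\begin{Theorem}\label{nine}
If $[K:\Q]\geq9$, then $S(\tau)\neq\emptyset$ for every $\tau\in\Types(K)$.
\end{Theorem}

Over the septic field of discriminant $20134393$ the Shimura curve of level one has genus zero \cite[\S4]{VoightCurves}, so $S(\one)=\emptyset$. The best possible bound in Theorem~\ref{nine} is therefore $8$ or $9$. We have not been able to settle degree $8$.

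All three statements are unconditional. The proof of Theorem~\ref{nine} uses the following published results.
\begin{itemize}
\item[(L)] The quaternion algebra of an arithmetic Fuchsian group of genus zero is defined over a field of degree at most $7$ \cite{Linowitz}.
\item[(V)] If $n=9$ then $d_K\geq 9685993193$, and if $n=10$ then $\delta_K>14$ \cite{VoightFields}.
\end{itemize}

Sections~\ref{types}--\ref{analytic} contain the local estimates, the counting formulas, and a bound for their elliptic terms. Theorem~\ref{uniform} is proved in Section~\ref{proofuniform}. The proof of Theorem~\ref{nine} depends on the parity of $n$. For even $n$, a missing type would force the maximal orders of a definite quaternion algebra to have too many units. For odd $n$, we write $\#S(\tau)$ as a sum of nonnegative terms on a Shimura curve and show that they cannot all vanish.

\section{Types for $\GL(2)$}\label{types}

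\subsection{Description of Types}
Let $F$ be as above, with maximal ideal $\gp$ and valuation $v$, and write $\|x\|=q^{v(x)}$. Let $\cP$ be the permutation representation on $\PP^1(\F_q)$. Up to twisting by a character $\chi\circ\det$, each type is one of the following \cite{Henniart}, \cite[\S2]{W}.
\begin{enumerate}
\item \emph{Unramified principal series:} the trivial representation.
\item \emph{Ramified principal series:} the representation induced from $\Gamma_0(\gp^c)$ by a character of $\OO_F^*$ of conductor $\gp^c\neq\OO_F$. It is a sum of lines which are permuted like the points of $\PP^1(\OO_F/\gp^c)$.
\item \emph{Special:} $\St=\cP-1$.
\item \emph{Supercuspidal:} either a cuspidal representation of $\GL(2,\F_q)$, or the induction of a representation of dimension at most $q$ of a group $J=\OO_E^*(1+\mathfrak I)$. Here $\OO_E\subset M_2(\OO_F)$ is the ring of integers of a quadratic extension, and $\mathfrak I$ is a power of the radical of a hereditary order, with $\gp^{c+1}M_2(\OO_F)\subset\mathfrak I\subset\gp^cM_2(\OO_F)$ for some $c\geq0$.
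\end{enumerate}

If $\tau=(\chi\circ\det)\otimes\St$, let $W$ be the virtual representation $(\chi\circ\det)\otimes(\cP-2)$. In all other cases let $W=\tau$. Then $\dim W=d(\tau)$. By \cite{Henniart}, the multiplicity of $W$ in an infinite-dimensional irreducible $\pi$ is $1$ if $\tau(\pi)=\tau$ and $0$ otherwise. A matrix fixes $0$, $1$, $2$ or $q+1$ points of $\PP^1(\F_q)$, so
\begin{equation}\label{trivial}
|\tr W(g)|\leq d(\tau)
\end{equation}
outside one \emph{exceptional case}: $\tau$ is special, $q=2$, and $g$ has order $3$ modulo $\gp$. In that case $|\tr W(g)|=2$ and $d(\tau)=1$.

\subsection{Trace bounds for types}
We need an effective form of the trace bound in \cite[\S2.2]{W}.

\begin{lemma}\label{tracebound}
Let $g\in\GL(2,\OO_F)$ have discriminant $\Delta\neq0$. If $\Delta$ is a unit, then $|\tr W(g)|\leq2$. Otherwise $|\tr W(g)|\leq\|2\Delta\|^A$ for an absolute constant $A$.
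\end{lemma}

\begin{proof}
The first assertion is clear for special types and is proved in \cite[\S2.2]{W} for the others. Suppose $v(\Delta)>0$. Absolute constants and bounded powers of $q$ can then be absorbed in $\|2\Delta\|^A$. So we need only treat the induced types, and for these it suffices to bound the number of cosets fixed by $g$.

A polynomial of degree at most $2$ over $\OO_F$ with discriminant $D\neq0$ has at most $2\|D\|$ roots modulo $\gp^c$. This is trivial if $c\leq v(D)$. If $c>v(D)$, the derivative has valuation $v(D)/2$ at each such root, and by Hensel's lemma the root is congruent modulo $\gp^{c-v(D)/2}$ to a root in $\OO_F$. Applying this in the two affine charts of $\PP^1(\OO_F/\gp^c)$ settles the principal series.

In the supercuspidal case we may assume $c>v(\Delta)$, since $J$ has index at most $q^{4c+4}$. Write $\OO_E=\OO_F[\theta]$. If $x^{-1}gx\in J$, then $x^{-1}gx\equiv z+t\theta\pmod{\gp^c}$, where
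\[
t^2\disc\theta\equiv\Delta,\qquad 2z+t\tr\theta\equiv\tr g\pmod{\gp^c}.
\]
The first congruence forces $\disc\theta$ to divide $\Delta$, and it has at most $2\|2\Delta\|^2$ solutions $t$. Each $t$ allows at most $\|2\|$ values of $z$. Given $(z,t)$, the reduction of $x$ modulo $\gp^c$ lies in one coset of the centralizer of $g$. If $j$ is maximal such that $g$ is scalar modulo $\gp^j$, this centralizer has order at most $q^{4j}q^{2(c-j)}\leq q^{2c}\|\Delta\|$. Hence there are at most $2q^{2c+4}\|2\Delta\|^3$ choices of $x$ modulo $\gp^{c+1}$. The image of $J$ modulo $\gp^{c+1}$ contains that of $\OO_E^*$, so it has at least $q^{2c+2}/2$ elements. Thus $g$ fixes at most $4q^2\|2\Delta\|^3$ cosets.
\end{proof}

We shall also need to understand equality in \eqref{trivial}. Put
\[
\sigma_u=\mat0{-u}10,\qquad \sigma=\sigma_1,\qquad e(x)=\mat1x01,\qquad \rho=\sigma e(1)=\mat0{-1}11 .
\]

\begin{lemma}\label{scalar}
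Let $\tau$ be an irreducible representation of $\GL(2,\OO_F)$ on which $\sigma$ acts by a scalar $\lambda$. If $q>2$, then $\lambda=1$. For any $q$, if $\lambda=1$ and $\rho$ also acts by a scalar, then $\tau=\chi\circ\det$ for some character $\chi$.
\end{lemma}

\begin{proof}
The relation $\rho^3=\sigma^2$ gives $\tau(e(3))=\lambda^{-1}$. By conjugation, $\tau(e(3x))=\lambda^{-1}$ for every unit $x$. If $q>2$, then $1$ is a sum of two units, so $\lambda=1$.

Under the second hypothesis the $e(x)$ with $x\in\OO_F^*$ all act by the same scalar $\mu$, and $\mu^3=1$. Taking $x=\pm1$ gives $\mu^2=1$, so $\mu=1$. The conjugates of these matrices generate $\SL(2,\OO_F)$.
\end{proof}

\section{Counting forms on quaternion algebras}\label{counting}

\subsection{Shimura varieties of dimension $0$ and $1$}
Fix $\tau\in\Types(K)$, and let $\Sigma$ be its set of special places. Call $\tau$ \emph{degenerate} if the following hold: all $k_v=2$; every finite component is $\chi_v\circ\det$ or $(\chi_v\circ\det)\otimes\St$; and $\chi=\prod_v\chi_v$ is trivial on $U^+$. Put $\epsilon(\tau)=(-1)^{n+\#\Sigma}$ if $\tau$ is degenerate, and $\epsilon(\tau)=0$ otherwise.

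Let $B/K$ be a quaternion algebra split at no more than one real place, with maximal order $\OO_B$. Let $\Sigma_0$ be its set of finite ramified places, and assume that $\tau_v$ is special or supercuspidal for $v\in\Sigma_0$. For finite $v\notin\Sigma_0$ define $W_v$ as in Section~\ref{types}. For $v\in\Sigma_0$, transfer a representation of type $\tau_v$ to $B_v^*$, and let $W_v$ be an irreducible constituent of its restriction to $\OO_{B,v}^*$. Since $B_v^*/\OO_{B,v}^*$ is cyclic, $W_v$ occurs once in each unramified twist of this transfer and in no other irreducible representation. Put
\[
V=\bigotimes_{v\mid\infty}\Sym^{k_v-2}\otimes\nrd^{(2-k_v-w)/2},\qquad W=\bigotimes_{v\nmid\infty}W_v,\qquad \cW=V\otimes W.
\]

Let $X$ be a point if $B$ is definite, and $\C\setminus\R$ otherwise. Consider the compact orbifold
\[
Y=B^*\backslash\bigl(X\times\hat B^*/\hat\OO_B^*\bigr).
\]
For $y=(z,g)$ let $\Gamma_y$ be the stabilizer in $B^*$ modulo $U$. It is a finite subgroup of $\mathrm{SO}(3)$ if $B$ is definite, and a finite cyclic group otherwise. It has the virtual representation $\cW_y(\gamma)=V(\gamma)\otimes W(g^{-1}\gamma g)$. Set
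\begin{equation}\label{cy}
c_y=\dim\cW-\langle\cW_y,1\rangle=\frac1{\#\Gamma_y}\sum_{\gamma\in\Gamma_y}\bigl(\dim\cW-\operatorname{Re}\tr\cW_y(\gamma)\bigr).
\end{equation}

Write $M_B=M\prod_{v\in\Sigma_0}(q_v-1)$. If $B$ is definite, Eichler's mass formula reads $\sum_y1/\#\Gamma_y=hM_B$. If $B$ is indefinite, then $Y$ has $h^+$ components $Y_i$, each the quotient of the upper half plane by a congruence arithmetic group of coarea $4\pi M_B/2^r$. See \cite{Vigneras} for both facts.

\begin{Prop}\label{count}
With $g(Y_i)$ denoting the genus, we have
\begin{align}
\#S(\tau)+\epsilon(\tau)h^+&=\sum_{y\in Y}\langle\cW_y,1\rangle&&\text{if $B$ is definite},\label{def}\\
\#S(\tau)+\epsilon(\tau)h^+&=\sum_i\bigl(g(Y_i)-1\bigr)\dim\cW+\frac12\sum_{y\in Y}c_y&&\text{if $B$ is indefinite}.\label{indef}
\end{align}
\end{Prop}

\begin{proof}
This is the computation of \cite[\S\S3--4]{W} with every term retained; \eqref{indef} is a form of the Chevalley--Weil formula. Consider the Euler characteristic of $Y$ with coefficients in the virtual local system dual to $\cW$. In the definite case it is the right side of \eqref{def}. In the indefinite case, a triangulation having the elliptic points among its vertices shows that it is $-2$ times the right side of \eqref{indef}.

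Now compute it by Matsushima's formula, the Jacquet--Langlands correspondence and multiplicity one. Each member of $S(\tau)$ contributes $1$ in the definite case and $-2$ in the indefinite case. No other infinite-dimensional representation contributes. A character $\eta\circ\nrd$ contributes only if all $k_v=2$, the finite components are as in the definition of a degenerate type, $\eta_v|_{\OO_v^*}=\chi_v$, and $\eta_v(x)=x^{-w/2}$ for $x>0$ at the real places. Such Hecke characters $\eta$ exist precisely when $\tau$ is degenerate, and there are then $h^+$ of them. Each contributes $(-1)^{\#(\Sigma\setminus\Sigma_0)}$ in the definite case, and twice this in the indefinite case. Finally, $\#\Sigma_0$ has the parity of $n$ in the first case and of $n-1$ in the second.
\end{proof}

\begin{lemma}\label{positive}
If $\Gamma_y$ acts transitively on $\PP^1(\F_{q_v})$ for at most one $v\in\Sigma\setminus\Sigma_0$, then $c_y\geq0$.
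\end{lemma}

\begin{proof}
When the action is intransitive, $\cP-2$ is a true representation of $\Gamma_y$. So either $\cW_y$ is a true representation, and we are done, or $\cW_y=\cW'\otimes(\cP-2)$ with $\cW'$ true and $\cP$ transitive. In the latter case Frobenius reciprocity gives $\langle\cW_y,1\rangle\leq\langle\cW'\otimes\cP,1\rangle\leq\dim\cW'\leq\dim\cW$.
\end{proof}

\begin{lemma}\label{easy}
The set $S(\tau)$ is nonempty in each of the following cases.
\begin{enumerate}
\item $\epsilon(\tau)=1$ and $M>2^r$.
\item $\epsilon(\tau)\leq0$, and there is an indefinite $B$ as above with $\#(\Sigma\setminus\Sigma_0)\leq1$ and $M_B>17\cdot2^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $B$ definite with $\Sigma_0=\Sigma$. Every $\cW_y$ is the trivial character, so $\#S(\tau)=\#Y-h^+\geq h(M-2^r)$.

(2) We bound the genus as in \cite{LMR,VoightCurves}. Each $Y_i$ has area $\mathcal A>68\pi$. By Zograf's inequality \cite{Zograf}, a quotient of genus $g$ and area $\mathcal A\geq32\pi(g+1)$ has first Laplace eigenvalue $\lambda_1\leq8\pi(g+1)/\mathcal A$. If $g\leq1$, this gives $\lambda_1<4/17$. But $\lambda_1\geq\frac14-(\frac7{64})^2>\frac4{17}$ by the Jacquet--Langlands correspondence and \cite{BB}. Hence $g(Y_i)\geq2$, and we conclude by \eqref{indef} and Lemma~\ref{positive}.
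\end{proof}

\subsection{Elliptic terms}\label{elliptic}
Now take $\Sigma_0=\emptyset$, so that $B$ is definite exactly when $n$ is even. Let $\cE$ be the set of pairs $(t,u)\in\OO_K\times U^+$ with $\Delta=t^2-4u$ totally negative, modulo $(t,u)\sim(xt,x^2u)$ for $x\in U$. Through trace and norm, $\cE$ indexes the $B^*$-conjugacy classes of nontrivial elements of the groups $\Gamma_y$. We denote a class by a root $\gamma$ of $x^2-tx+u$.

The order $m$ of $\gamma$ modulo $U$ is the order of the root of unity $\zeta=\gamma/\bar\gamma$, and $\Delta/u=\zeta+\zeta^{-1}-2$. Hence, with $\Phi_m$ the cyclotomic polynomial,
\[
|N_{K/\Q}\Delta|^{1/2}=N_m:=\Phi_m(1)^{n/\varphi(m)}.
\]
Thus $N_2=2^n$, $N_3=3^{n/2}$, and $N_m\leq5^{n/4}$ for $m\geq4$.

The classes of order $2$ are the $2^r$ classes $(0,u)$. A class of order $m\geq3$ is determined by $t^2/u$, so there are at most $\varphi(m)/2$ of them. They exist only if $\zeta+\zeta^{-1}\in K$, which implies $\varphi(m)\mid2n$. For $m\neq3,4,6$ the field $\Q(\zeta+\zeta^{-1})$ has a nontrivial character of conductor $m$ or $m/2$. At most $n-1$ nontrivial Dirichlet characters belong to $K$, so at most $2n+1$ values $m\geq3$ occur.

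For $\gamma\in\cE$ let $L=K(\gamma)$, with quadratic character $\psi$ and relative discriminant $\gd$. Write $(\Delta)=\gd\prod_v\gp_v^{2s_v}$. For $0\leq j\leq s_v$ let $\gamma_{v,j}\in\GL(2,\OO_v)$ be the matrix of $\gamma$ on the order $\OO_{v,j}=\OO_v+\gp_v^j\OO_{L,v}$. It is scalar modulo $\gp_v^c$ exactly when $j\leq s_v-c$. The orbital integral of $\tr W_v$ at $\gamma$ is
\[
O_v(\gamma,\tau)=\sum_{j=0}^{s_v}[\OO_{L,v}^*:\OO_{v,j}^*]\,\tr W_v(\gamma_{v,j}).
\]
In particular $O_v(\gamma,\one)=o_v(s_v)$, where
\begin{equation}\label{ov}
o_v(s)=1+\Bigl(1-\frac{\psi(v)}{q_v}\Bigr)\sum_{j=1}^sq_v^j,\qquad\text{so that}\qquad o_v(s)\geq q_v\,o_v(s-1).
\end{equation}
Put $\iota=2$ if $m=2$, and $\iota=1$ otherwise. Define
\begin{equation}\label{E}
E_\gamma(\tau)=\frac2\iota\,\frac{(d_KN\gd)^{1/2}}{(2\pi)^n}\,L(1,\psi)\,\tr V(\gamma)\prod_vO_v(\gamma,\tau).
\end{equation}

\begin{Prop}\label{traceformula}
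We have
\[
\#S(\tau)+\epsilon(\tau)h^+=Mh\,d(\tau)+(-1)^nh\sum_{\gamma\in\cE}E_\gamma(\tau).
\]
If $n$ is even, then $hE_\gamma(\one)$ is the number of elements of class $\gamma$ in the groups $\Gamma_y$, each counted with weight $1/\#\Gamma_y$.
\end{Prop}

\begin{proof}
This is Eichler's unfolding argument. Expand $\langle\cW_y,1\rangle$ in Proposition~\ref{count} as an average of traces. By the mass formula, or by the area formula and Gauss--Bonnet, everything but the nonidentity elements adds up to $Mh\,d(\tau)$.

The centralizer of $\gamma$ in $B^*/U$ contains $L^*/U$ with index $\iota$. When $n$ is even, the class $\gamma$ therefore contributes
\[
\frac{\tr V(\gamma)}{\iota}\sum_{g\in L^*\backslash\hat B^*/\hat\OO_B^*}\frac{\tr W(g^{-1}\gamma g)}{[L^*\cap g\hat\OO_B^*g^{-1}:U]}
=\frac{\tr V(\gamma)}{\iota}\,\frac{h_L}{[\OO_L^*:U]}\prod_vO_v(\gamma,\tau),
\]
where $\tr W$ is extended by zero outside $\hat\OO_B^*$. This equals $hE_\gamma(\tau)$ by the class number formula. When $n$ is odd, $\gamma$ has two fixed points in $X$, and its trace enters \eqref{indef} with a factor $-\frac12$.
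\end{proof}

To compare the elliptic terms with the main term, put
\[
P_v=\frac{|O_v(\gamma,\tau)|}{q_v^{s_v}d(\tau_v)},\qquad \Lambda(\gamma,\tau)=\frac{L(1,\psi)}{\zeta_K(2)}\prod_vP_v .
\]
Then
\begin{equation}\label{ratio}
\frac{|E_\gamma(\tau)|}{M\,d(\tau)}\leq\frac{N_m}{2^n\iota}\cdot\frac{(4\pi)^n}{d_K}\,\Lambda(\gamma,\tau).
\end{equation}

\section{Discriminants and $L$-values}\label{analytic}

\subsection{The explicit formula}
We use the method of Odlyzko, Serre and Poitou \cite{Odlyzko,Poitou}. Let $\gamma_0$ be Euler's constant, and put
\[
\alpha(f)=\int_0^\infty\frac{f(x)\,dx}{2\cosh^2(x/2)},\qquad
\beta(f)=(\gamma_0+\log4\pi)f(0)-\int_0^\infty\frac{f(0)-f(x)}{\sinh x}\,dx.
\]
In sums over finite places $v$ and integers $j\geq1$ we abbreviate $q=q_v$, $Q=q^j$ and $\ell=\log Q$. Set
\[
\Pi_v(f,z)=\sum_{j\geq1}\frac{4\ell f(\ell)z^j}{j(1+Q)},\qquad \Pi_K(f)=\sum_v\Pi_v(f,1).
\]

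Call $f$ \emph{admissible} if it is even, continuous, nonnegative and piecewise smooth, decays exponentially together with its derivatives, and has nonnegative Fourier transform. For such $f$, and any number field $K'$ with $r_1$ real places,
\begin{equation}\label{explicit}
\Pi_{K'}(f)\leq f(0)\log|d_{K'}|-[K':\Q]\beta(f)-r_1\alpha(f)+4\int_0^\infty f .
\end{equation}
Indeed, Weil's formula for the function $f(x)/\cosh(x/2)$ expresses the difference of the two sides as a sum over the nontrivial zeros of $\zeta_{K'}$, and each term has nonnegative real part \cite{Poitou}. Subtracting the formula for $K$ from the formula for a CM extension $L$ leaves only the zeros of $L(s,\psi)$. Hence
\begin{equation}\label{explicitL}
\sum_v\Pi_v(f,\psi(v))\leq f(0)\log(d_KN\gd)-n\beta(f)+n\alpha(f).
\end{equation}

Let $G_c(x)=e^{-x^2/c}$, so that $4\int_0^\infty G_c=2\sqrt{\pi c}$. Numerical integration gives
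\[
\alpha(G_8)=0.7591\ldots,\quad\beta(G_8)=2.7693\ldots,\quad\alpha(G_{40})=0.929\ldots,\quad\beta(G_{40})=3.015\ldots.
\]
Put
\[
\Pi=\Pi_K(G_8),\qquad\Pi'=\sum_{v,j}\frac{4\ell e^{-\ell^2/10}}{j(1+Q^2)}.
\]
Each prime of norm $2$ contributes more than $1.54$ to $\Pi$ and more than $0.5$ to $\Pi'$.

\begin{lemma}
We have
\begin{align}
\log d_K&\geq3.528n-10.027+\Pi,\label{D1}\\
\log d_K&\geq3.015n+0.92(r-3)-2.803+\Pi'\qquad\text{if }r\geq3.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is \eqref{explicit} for $K$ and $G_8$. For the second we use the familiar device of passing to a class field. The narrow class group contains $(\Z/2\Z)^r$, so its quadratic characters form a group of rank at least $r$. Those trivial at $r-3$ chosen real places form a group of rank at least $3$. So there is an extension $K'/K$ with group $(\Z/2\Z)^3$, with $|d_{K'}|=d_K^8$, and with at least $8(r-3)$ real places. All residue degrees in $K'/K$ are at most $2$, whence $\Pi_{K'}(G_{40})\geq8\Pi'$. Now apply \eqref{explicit} to $K'$ and $G_{40}$.
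\end{proof}

\begin{lemma}\label{mass}
Let $n\geq9$.
\begin{enumerate}
\item $M>2^r$.
\item If $K$ has at least two primes of norm $2$, then $M>17\cdot2^r$.
\item If $n$ is even, then $(q_v-1)M>17\cdot2^r$ for every finite place $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\geq3$, then \eqref{D2} gives $M/2^r>7.5\,e^{3\Pi'/2}$ for $n=9$ and $M/2^r>17.5$ for $n\geq10$. All three assertions follow.

Let $r\leq2$. By \eqref{D1}, the ratio of $M$ to $\zeta_K(2)e^{3\Pi/2}$ exceeds $1.2$ for $n\geq9$, exceeds $6.1$ for $n\geq10$, and exceeds $150$ for $n\geq12$. Since $1.2\,e^{4.62}>68$, we obtain (2). We also obtain (1) for $n\geq10$, and for $n=9$ we have $M>8$ by (V). It remains to prove (3) for $n=10$. If $q_v=2$, then $M>6.1\cdot\frac43e^{2.31}>68$. If $q_v\geq3$, then (V) gives $M>33\zeta_K(2)$, and so $(q_v-1)M>33q_v^2/(q_v+1)>68$.
\end{proof}

\subsection{Bounds for the elliptic terms}
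Write $x_+=\max(x,0)$. For $b\geq1$ put
\[
\Theta_b=\sum_{v,j}\frac{(1-\ell/b)_+^2-Q^{-2}}{j(1+Q)},\qquad
H_b=\Theta_b+\frac{\log d_K}{2b}-n\Bigl(\frac{4.1082}{2b}-\frac{3.8537}{4b^2}\Bigr).
\]
The next proposition bounds $\Lambda$ in terms of the primes of small norm. Those same primes increase $d_K$ in \eqref{D1} and \eqref{D2}, and this will compensate for them in \eqref{ratio}.

\begin{Prop}\label{Lbound}
Let $a\geq\max(b,14)$. For all $\gamma\in\cE$ and all $\tau$,
\begin{equation}\label{single}
\log\Lambda(\gamma,\tau)\leq H_b+\log\frac ab+\frac{(1+\log2)n}a .
\end{equation}
If $K$ has no prime of norm $2$, and $\gamma_1,\gamma_2$ are distinct classes of order $2$, then
\begin{equation}\label{pair}
\log\bigl(\Lambda(\gamma_1,\one)\Lambda(\gamma_2,\one)\bigr)\leq2H_b+\frac{n\log2}b+\log\frac ab+\frac{(2+\log2)n}a .
\end{equation}
\end{Prop}

\begin{proof}
Let
\[
T_a(x)=\frac{1-(1-|x|/a)_+^2}{4|x|},\qquad T_a(0)=\frac1{2a},\qquad T=T_b-T_a .
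\]
On $(0,\infty)$ the function $T_a$ is $C^1$, with second derivative $0$ for $x<a$ and $1/(2x^3)$ for $x>a$. Hence $T$, and $T_ae^{-\varepsilon|x|}$ for $\varepsilon>0$, are convex and decreasing there. By P\'olya's criterion they are admissible. Direct integration gives $4\int_0^\infty T=\log(a/b)$. We also have $\alpha(T_a)\leq1/(2a)$. From $T_b(x)\geq1/(2b)-|x|/(4b^2)$ we get
\begin{equation}\label{arch}
(\alpha+\beta)(T_b)\geq\frac{1+\gamma_0+\log4\pi}{2b}-\frac{\pi^2/4+2\log2}{4b^2}\geq\frac{4.1082}{2b}-\frac{3.8537}{4b^2}.
\end{equation}
If $0\leq f\leq f(0)$ and $z\in\{0,\pm1\}$, then
\begin{equation}\label{change}
\Pi_v(f,1)-\Pi_v(f,z)\leq4f(0)\log q\sum_{j\geq1}\frac{1-z^j}{1+q^j}\leq\frac{8f(0)\log q}q .
\end{equation}

We may assume that no $P_v$ vanishes. Define
\begin{gather*}
R_v^a(z)=-\log\Bigl(1-\frac zq\Bigr)-\Pi_v(T_a,z)=\sum_{j\geq1}\frac{Q^{-1}+(1-\ell/a)_+^2}{j(1+Q)}\,z^j,\\
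A_v=\log P_v+R_v^a(\psi(v))-\frac{s_v\log q}a .
\end{gather*}
The series $R_v^a$ have positive coefficients, and $\sum_vR_v^b(1)=\log\zeta_K(2)+\Theta_b$. Apply \eqref{explicitL} to $T_ae^{-\varepsilon|x|}$ and let $\varepsilon\to0$. The left side tends to $\log L(1,\psi)-\sum_vR^a_v(\psi(v))$. Since $N\gd\prod_vq^{2s_v}\leq4^n$, we obtain
\begin{equation}\label{step}
\log\bigl(\zeta_K(2)\Lambda(\gamma,\tau)\bigr)\leq\frac{\log(4^nd_K)}{2a}-n(\beta-\alpha)(T_a)+\sum_vA_v .
\end{equation}

We claim that $A_v\leq R_v^a(1)$. This is clear if $P_v\leq1$. Suppose $P_v>1$. By \eqref{trivial} and \eqref{ov}, we then have $z=\psi(v)\neq1$, and either $s_v\geq1$ or we are in the exceptional case of \eqref{trivial}. By \eqref{change},
\[
A_v-R_v^a(1)\leq\log\frac{(q-1)P_v}{q-z}+\Bigl(\frac4q-s_v\Bigr)\frac{\log q}a .
\]
In the exceptional case $q=2$, $s_v=0$, $z=-1$, and $(q-1)P_v/(q-z)=2/3$. Otherwise
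\[
\frac{(q-1)P_v}{q-z}\leq\frac{(q-1)o_v(s_v)}{(q-z)q^{s_v}}=1-q^{-s_v}\frac{1-z}{q-z}\leq1-q^{-s_v-1}.
\]
This proves the claim if $qs_v\geq4$. In the remaining cases the first term is at most $\log(8/9)<-0.11$, and the second is at most $4\log q/(14q)<0.11$.

It follows that $\sum_vA_v\leq\log\zeta_K(2)+\Theta_b+\Pi_K(T)$. Bounding $\Pi_K(T)$ by \eqref{explicit}, we find
\[
\log\Lambda(\gamma,\tau)\leq\Theta_b+\frac{\log d_K}{2b}-n(\alpha+\beta)(T_b)+\log\frac ab+\frac{n\log2}a+2n\alpha(T_a).
\]
With \eqref{arch} this gives \eqref{single}.

For \eqref{pair}, write $\gamma_i=(0,u_i)$, with characters $\psi_i$ and local terms $A_{i,v}$. The character $\psi'=\psi_1\psi_2$ belongs to the totally real field $K'=K(\sqrt{u_1u_2})$. Its relative discriminant $\gd'$ satisfies $(4)=\gd'\prod_v\gp_v^{2s_v'}$. We claim that
\begin{equation}\label{localpair}
A_{1,v}+A_{2,v}\leq2R_v^b(1)+\Pi_v(T,1)+\Pi_v(T,\psi'(v))+2T(0)s_v'\log q .
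\end{equation}
Note that $R_v^a(z)\leq R_v^b(1)+\Pi_v(T,z)$. So if $s'_v=0$ it suffices to show that $A_{1,v}+A_{2,v}\leq R_v^a(1)+R_v^a(\psi'(v))$. For odd $v$ this follows from $z_1+z_2\leq1+z_1z_2$ for signs $z_i$. If $v\mid2$ and $s_v'=0$, then one of the $\psi_i$ has conductor $(4)$ at $v$. For that $i$ we have $A_{i,v}=0=R_v^a(\psi'(v))$, and the other term is at most $R_v^a(1)$. Finally, if $s_v'\geq1$, then $v\mid2$ and so $q\geq4$. Here \eqref{localpair} follows from $A_{i,v}\leq R_v^a(1)$ and \eqref{change}.

Summing \eqref{localpair} and applying \eqref{explicit} to $K'$ and $T$ gives
\[
\sum_v(A_{1,v}+A_{2,v})\leq2\log\zeta_K(2)+2\Theta_b+T(0)\log(4^nd_K^2)-2n(\alpha+\beta)(T)+\log\frac ab .
\]
Insert this in the sum of the two inequalities \eqref{step} and use \eqref{arch}. The result is \eqref{pair}.
\end{proof}

\section{Proof of Theorem~\ref{uniform}}\label{proofuniform}

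We estimate the terms of Proposition~\ref{traceformula}. Implied constants are absolute unless indicated. Note that $\#\cE\leq2^r+n(2n+1)\ll2^n$.

To prove \eqref{first}, take $a=b=14+\log\delta_K$ in \eqref{single}. Mertens' theorem gives
\[
\Theta_b\leq n\sum_{p^j\leq e^b}\frac1{jp^j}\leq n(\log b+O(1)).
\]
Since $\delta_K\geq2$ and $\zeta_K(2)\leq\zeta(2)^n$, we deduce from \eqref{ratio} that $E_\gamma(\one)\leq d_K^{1/2}(C_1\log\delta_K)^n$ with $C_1$ absolute. The character formula for $\Sym^{k-2}$ gives $|\tr V(\gamma)|\leq2^n/N_m\leq2^n$. As $\prod_v\|2\Delta\|_v\leq8^n$, Lemma~\ref{tracebound} now yields
\[
|E_\gamma(\tau)|\leq2^n8^{An}2^{\nu(\tau)}E_\gamma(\one).
\]
Summing over $\cE$ and using $h^+\leq2^nh$ proves \eqref{first}.

To prove \eqref{second}, note that $(\alpha+\beta)(G_c)\to1+\gamma_0+\log4\pi>\log60$ as $c\to\infty$. Fix $c$ with $(\alpha+\beta)(G_c)>\log60$ and $G_c(200)>3/4$. Comparing term by term and then using \eqref{explicit}, we get
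\[
2\Theta_{200}\leq\Pi_K(G_c)\leq\log(d_K/60^n)+O(1).
\]
The second inequality also shows that $d_K\gg60^n$. Now \eqref{single} with $b=200$ and $a=n+200$ gives
\[
\Lambda(\gamma,\tau)\ll n(d_K/60^n)^{1/2+1/400}\ll n(d_K/60^n)^{4/5}.
\]
By \eqref{ratio},
\[
\Bigl|\frac{\#S(\tau)}{Mh\,d(\tau)}-1\Bigr|\ll n\Bigl(\frac{8\pi}{60^{4/5}}\Bigr)^nd_K^{-1/5}+(8\pi^2)^nd_K^{-3/2}\ll d_K^{-1/5},
\]
because $8\pi<60^{4/5}$ and $8\pi^2<60^{13/10}$.

For the converse, choose $\nu$ primes which are inert in $K(i)$ and divide none of the finitely many $\Delta$. Let $\tau$ be $\St$ at these primes and agree with $\one$ elsewhere. Then $E_\gamma(\tau)=E_\gamma(\one)\prod_{v\in\Sigma}(\psi(v)-1)$, so all nonzero elliptic terms have the same sign. The error is therefore at least $h(2^\nu E_i(\one)-2^n)$, where $i$ denotes the class $(0,1)$. The Brauer--Siegel theorem gives $E_i(\one)\gg_{n,\varepsilon}d_K^{(1-\varepsilon)/2}$. This completes the proof of Theorem~\ref{uniform}.

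We now deduce Corollary~\ref{finite}. From $d_K\gg60^n$ we get $M\gg d_K^{1/2}$. By \eqref{second}, the condition $\#S(\tau)\leq N$ therefore bounds $d_K$, which leaves finitely many fields. Over each of them $d(\tau)/2^{\nu(\tau)}\to\infty$ as $\tau$ runs through distinct twist classes \cite[\S2.1]{W}, and \eqref{first} applies.

\section{Proof of Theorem~\ref{nine} in the case of $[K:\Q]$ even}

Let $n\geq10$ be even, and suppose $S(\tau)=\emptyset$. By Lemmas~\ref{easy}(1) and \ref{mass}(1), $\epsilon(\tau)\neq1$. If $\tau$ has a special or supercuspidal component, choose a set $\Sigma_0$ of such places which has odd cardinality and omits at most one special place. Lemmas~\ref{easy}(2) and \ref{mass}(3) then give a contradiction.

Thus every finite component is principal series, and $\epsilon(\tau)=0$. Take $B$ definite with $\Sigma_0=\emptyset$. Each $\cW_y$ is a true representation, so \eqref{def} gives
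\begin{equation}\label{noinv}
\cW_y^{\Gamma_y}=0\qquad\text{for all }y\in Y.
\end{equation}
We show that the groups $\Gamma_y$ have too few elements for this to hold.

\subsection{The mass of the torsion}
Put
\[
Z=\frac{(4\pi)^n}{d_K}\max_{\gamma\in\cE}\Lambda(\gamma,\one),\qquad x_u=\frac{E_{(0,u)}(\one)}M\quad(u\in U^+/U^2).
\]
By \eqref{ratio}, $x_u\leq Z/2$. Let $\xi$ be the sum of the $2^{r-1}$ largest $x_u$, or $x_1/2$ if $r=0$. Then $\sum_ux_u\leq2\xi$ and $\xi\leq2^{r-2}Z$. For $m\geq3$ put $\omega_m=N_m/2^{n+1}$ if $\cE$ has a class of order $m$, and $\omega_m=0$ otherwise.

\begin{lemma}\label{budget}
We have
\[
\xi+Z\sum_{m\ \mathrm{even}}\omega_m<1\qquad\text{and}\qquad\frac23\xi+Z\sum_m\omega_m<1 .
\]
\end{lemma}

\begin{proof}
For $n\geq12$ we have $\sum_m\omega_m\leq\frac12(3/4)^{n/2}+n(3/4)^n<\frac12$. For $n=10$ the integers $m\geq3$ with $\varphi(m)\mid20$ are
\[
3,\ 4,\ 5,\ 6,\ 8,\ 10,\ 11,\ 12,\ 22,\ 25,\ 33,\ 44,\ 50,\ 66,
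\]
and we find $\sum_{m\text{ even}}\omega_m<0.022$ and $\sum_m\omega_m<0.175$. So it is enough to show that
\begin{equation}\label{goal}
Z,\ \xi\leq0.44\quad\text{if }n\geq12,\qquad Z\leq1.15,\quad\xi\leq0.95\quad\text{if }n=10.
\end{equation}
We use \eqref{single} with $a=(1+\log2)n$.

\emph{Suppose $r\geq3$.} On $[\log2,5]$ the function $\ell^{-1}(1-\ell/5)^2e^{\ell+\ell^2/10}$ is largest at $\ell=(5+\sqrt5)/2$, where it is less than $3$. Comparing term by term gives $\Theta_5\leq\frac34\Pi'$. So \eqref{single} with $b=5$, combined with \eqref{D2}, gives
\[
Z\leq2^{3-r}n\,e^{2.44-0.554n}.
\]
The factor $n\,e^{2.44-0.554n}$ is less than $0.46$ for $n=10$ and less than $0.18$ for $n\geq12$. This proves \eqref{goal}.

\emph{Suppose $r\leq2$,} so that $\xi\leq Z$. The function
\[
\ell^{-1}\bigl((1-\ell/7)_+^2-e^{-2\ell}\bigr)e^{\ell^2/8}
\]
is less than $0.88$ at $\log2$, less than $0.64$ at $\log3$, and less than $0.6$ for $\ell\geq\log4$. (For the last bound, omit the term $e^{-2\ell}$. The result is less than $0.6$ at $\log 4$, and its only local maximum in $(\log4,7)$ lies near $5.19$ and is less than $0.4$.) Hence $\Theta_7\leq0.22\,\Pi$, and $\Theta_7\leq0.16\,\Pi$ if $K$ has no prime of norm $2$. Now \eqref{single} with $b=7$, combined with \eqref{D1}, gives
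\[
Z\leq n\exp(8.892-1.018n-0.7\,\Pi).
\]
This is less than $0.44$ if $n\geq12$. It is less than $0.95$ if $n=10$ and $K$ has a prime of norm $2$.

There remains the case where $n=10$, $r\leq2$, and no prime has norm $2$. Here $\log d_K>26.39$ by (V), and $\Theta_7\leq0.16(\log d_K-25.253)$ by \eqref{D1}. Therefore
\[
10\log4\pi-\log d_K+H_7<-1.75 .
\]
From \eqref{single} we get $Z<e^{-1.75+1.8833}<1.144$, so $x_u<0.572$. This suffices if $r\leq1$. If $r=2$, apply \eqref{pair} with $a=10(2+\log2)$. For $u\neq u'$ it gives
\[
x_ux_{u'}<\tfrac14e^{-3.5+0.9903+2.3474}<0.213 .
\]
The two bounds together give $x_u+x_{u'}<0.572+0.213/0.572<0.95$, that is, $\xi<0.95$.
\end{proof}

\subsection{Conclusion}
Suppose we assign nonnegative weights to the nontrivial elements of the groups $\Gamma_y$, so that each group has total weight at least $1$. Divide the total for $\Gamma_y$ by $hM\,\#\Gamma_y$ and sum over $y$. By the mass formula the resulting \emph{average} is at least $1$. By Proposition~\ref{traceformula} and \eqref{ratio}, weight $1$ on the involutions of class $(0,u)$ contributes $x_u$ to the average. Weight $1/\varphi(m)$ on all elements of order $m\geq3$ contributes at most $Z\omega_m$, and it gives total weight at least $1$ to any group containing such an element. There are three cases.

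\emph{Case 1: all $k_v=2$ and every finite component is $\chi_v\circ\det$.} Then $\cW_y=\chi\circ\nrd$. The character $\chi$ of $U^+/U^2$ is nontrivial, since $\tau$ is not degenerate. By \eqref{noinv}, each $\Gamma_y$ has an element with $\chi(\nrd\gamma)=-1$, and this element has even order. Give weight $1$ to the involutions with $\chi(u)=-1$, and weight $1/\varphi(m)$ to the elements of even order $m\geq4$. The average is at most $\xi+Z\sum_{m\text{ even}}\omega_m$.

\emph{Case 2: some $\tau_v$ with $v\mid2$ is a ramified principal series type.} Let $\gp_v^c$ be as in Section~\ref{types}. We have $q_v^c\geq4$, since $(\OO_v/\gp_v^c)^*$ is nontrivial. The group $\Gamma_y$ has no free orbit on $\PP^1(\OO_v/\gp_v^c)$, for otherwise $\cW_y$ would contain the regular representation.

A group $\Gamma_y$ of odd order would be cyclic, and its nontrivial elements would have discriminant prime to $2$. They would all fix the same set of at most two points of $\PP^1(\F_{q_v})$, leaving a free orbit. So $\#\Gamma_y$ is even. If $\#\Gamma_y=2$, its generator must be scalar modulo $\gp_v^c$. If $\#\Gamma_y>2$, it contains three involutions or an element of even order at least $4$.

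Give weight $1$ to the involutions which are scalar modulo $\gp_v^c$, weight $\frac13$ to the other involutions, and weight $1/\varphi(m)$ to the elements of even order $m\geq4$. In the unfolding of Proposition~\ref{traceformula}, restricting to elements which are scalar modulo $\gp_v^c$ replaces $o_v(s_v)$ by $o_v(s_v-c)$, or by $0$ if $c>s_v$. By \eqref{ov}, such elements make up a proportion at most $q_v^{-c}\leq\frac14$ of each class. So the involutions contribute at most $(\frac13+\frac23\cdot\frac14)\sum_ux_u\leq\xi$. The average is again at most $\xi+Z\sum_{m\text{ even}}\omega_m$.

\emph{Case 3: some $k_v>2$, or some $\tau_v$ with $v\nmid2$ is a ramified principal series type.} No involution acts as a scalar on the corresponding tensor factor, so none acts as $-1$ on $\cW_y$. By \eqref{noinv}, $\#\Gamma_y\geq3$. Thus $\Gamma_y$ contains three involutions or an element of order at least $3$. Give weight $\frac13$ to all involutions and weight $1/\varphi(m)$ to all elements of order $m\geq3$. The average is at most $\frac23\xi+Z\sum_m\omega_m$.

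In each case Lemma~\ref{budget} shows that the average is less than $1$. This contradiction proves Theorem~\ref{nine} for even $n$.

\section{Proof in the case of $[K:\Q]$ odd}

Let $n\geq9$ be odd, and suppose $S(\tau)=\emptyset$. As before, $\epsilon(\tau)\neq1$. If $K$ has at least two primes of norm $2$, choose $\Sigma_0\subset\Sigma$ of even cardinality omitting at most one place. Lemmas~\ref{easy}(2) and \ref{mass}(2) then give a contradiction.

So $K$ has at most one prime of norm $2$. If there is one and it belongs to $\Sigma$, call it $\gp$. Take $B$ indefinite with $\Sigma_0=\emptyset$. By (L), every component of $Y$ has genus at least $1$.

\subsection{Positivity of the local terms}
Call $y\in Y$ \emph{good} if $|\tr\cW_y(\gamma)|\leq d(\tau)$ for all $\gamma\in\Gamma_y$. By \eqref{cy}, a good point has $c_y\geq0$, with equality only if $\tr\cW_y(\gamma)=d(\tau)$ for all $\gamma\in\Gamma_y$.

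We claim that $c_y\geq0$ for every $y$. By \eqref{trivial}, $y$ is good unless $\gp$ exists and the cyclic group $\Gamma_y$ has image of order $3$ modulo $\gp$. Suppose this happens, and let $m=\#\Gamma_y$. The field $\Q(\zeta_m+\zeta_m^{-1})\subset K$ has a prime of norm $2$. Hence $2\equiv\pm1$ modulo the odd part of $m$, and that odd part is $3$. Also $12\nmid m$, since $\sqrt3\notin K$. Thus $m=3$ or $6$.

If $\Gamma_y$ is intransitive on $\PP^1(\F_{q_v})$ for every special $v\neq\gp$, then Lemma~\ref{positive} applies. Otherwise $m=6$, and $\Gamma_y$ acts simply transitively at a special place with $q_v=5$. Every nontrivial element then has $|\tr W_v|=\frac12d(\tau_v)$. This cancels the factor $2$ at $\gp$, so $y$ is good. The claim follows.

The right side of \eqref{indef} is now a sum of nonnegative terms, while the left side is $\epsilon(\tau)h^+\leq0$. Consequently $\tau$ is not degenerate, and $c_y=0$ for all $y$.

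\subsection{The case of equality}
Every CM extension of $K$ embeds in $B$. So for each $(t,u)\in\cE$ there are a point $y=(z,g)$ and an element $\gamma\in\Gamma_y$ such that $g_v^{-1}\gamma g_v=\mat0{-u}1t$ at all finite places. We apply this to the matrices $\sigma_u$, for $u\in U^+$, and to $\rho$.

The matrix $\sigma_u$ has order $2$ modulo a prime of norm $2$, so the corresponding point is good. Therefore
\begin{equation}\label{equality}
\tr V(\gamma)\prod_v\tr W_v(\sigma_u)=d(\tau),
\end{equation}
and each local factor has absolute value $d(\tau_v)$. Take $u=1$. At the real places we find $k_v=2$, so $V$ is trivial on every $\Gamma_y$. At a special place $|\tr W_v(\sigma)|\leq2$, so $q_v$ is $2$ or $3$, and in both cases $\tr W_v(\sigma)=-d(\tau_v)$. At every other finite place $\sigma$ acts by a scalar $\lambda_v$. Hence
\begin{equation}\label{signs}
(-1)^{\#\Sigma}\prod_{v\notin\Sigma}\lambda_v=1,
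\end{equation}
and $\lambda_v=1$ whenever $q_v>2$, by Lemma~\ref{scalar}. Note also that $\rho$ fixes exactly one point of $\PP^1(\F_3)$. At a special place of norm $3$ we therefore have $|\tr W_v(\rho)|=\frac12d(\tau_v)$.

\emph{Suppose no special place has norm $2$.} Then the point attached to $\rho$ is good, and every local factor of the trace of $\rho$ has absolute value $d(\tau_v)$. So $\Sigma=\emptyset$, and $\rho$ acts by a scalar on each finite component. At most one prime has norm $2$, so \eqref{signs} gives $\lambda_v=1$ for all $v$. By Lemma~\ref{scalar}, $\tau_v=\chi_v\circ\det$ for all finite $v$. Now \eqref{equality} says that $\chi(u)=1$ for all $u\in U^+$. Thus $\tau$ is degenerate, a contradiction.

\emph{Suppose $\gp$ exists.} Then all $\lambda_v=1$, and \eqref{signs} provides a special place $v_0$ of norm $3$. At the point attached to $\rho$, the group $\Gamma_y$ has order $3$ or $6$. An element of $\Gamma_y$ of order $3$ modulo $\gp$ has $\rho$ among its powers. It therefore has order $3$ in $\PGL(2,\F_3)\cong S_4$ as well, and satisfies
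\[
|\tr W_\gp\cdot\tr W_{v_0}|=2=d(\tau_\gp)\,d(\tau_{v_0}).
\]
So this point is good, and at every finite place other than $\gp$ and $v_0$ we have $|\tr W_v(\rho)|=d(\tau_v)$. As before, it follows that $\Sigma=\{\gp,v_0\}$ and that $\tau_v=\chi_v\circ\det$ at the remaining finite places. The trace of $\sigma_u$ on $\cP-2$ is $-1$ at $\gp$, and it is $0$ or $-2$ at $v_0$. So \eqref{equality} forces $\chi(u)=1$ for all $u\in U^+$. Again $\tau$ is degenerate, and this contradiction completes the proof of Theorem~\ref{nine}.

\end{document}
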